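\documentclass{article}
\usepackage{amssymb, amsmath, amsthm, a4wide, hyperref}
\newcounter{counter}

\newtheorem{lemma}[counter]{Lemma}
\newtheorem{theorem}[counter]{Theorem}
\newtheorem{remark}[counter]{Remark}
\newtheorem{definition}[counter]{Definition}

\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Lie}{\mathrm{Lie}}
\begin{document}
\title{A sharp B\'ezout theorem for differential equations\\ and an application to Mordell--Lang}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:}Consider a polynomial differential equation $\partial \mathbf x=P(\mathbf x)$ of degree $e+1$ in $n$ unknowns, together with any number of algebraic constraints of degree $d$. We show that if there are finitely many solutions in a differentially closed field, then there are at most $d(d+e)\cdots(d+(n-1)e)$. This bound is attained for $e=0$ and for $e=d$, and it is always optimal up to a factor $6^{n-1}$. It extends to solution sets of positive dimension and to several derivations. For systems of this form it settles the question of the optimal bound in the theorems of Hrushovski--Pillay and Binyamini. We deduce an explicit and uniform Mordell--Lang theorem for abelian varieties without a factor over $\overline{\mathbb Q}$, and new bounds for isogeny classes and for cosets in subvarieties of $\mathbb G_m^n$.

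\section{Introduction}
Let $K$ be a differentially closed field of characteristic zero with derivation $\partial$. We fix integers $n,d\ge 1$ and $e\ge 0$, polynomials $P_1,\dots,P_n\in K[X_1,\dots,X_n]$ of degree at most $e+1$ and polynomials $F_1,\dots,F_s\in K[X_1,\dots,X_n]$ of degree at most $d$. We are interested in the solutions $\mathbf x=(x_1,\dots,x_n)\in K^n$ of
\begin{equation}\label{eq:system}
\partial x_1=P_1(\mathbf x),\ \dots,\ \partial x_n=P_n(\mathbf x),\qquad F_1(\mathbf x)=\dots=F_s(\mathbf x)=0.
\end{equation}
Buium \cite{Buium92} discovered that many sets of arithmetic interest, such as subgroups of finite rank of abelian varieties, satisfy differential equations. A bound for the number of solutions of \eqref{eq:system} which depends only on $n,d$ and $e$ therefore leads to uniform bounds in diophantine geometry.

Let $\xi$ be the derivation of $K[X_1,\dots,X_n]$ which extends $\partial$ and sends $X_i$ to $P_i$. Every solution is a zero of all the polynomials $\xi^kF_j$, and $\xi^kF_j$ has degree at most $d+ke$. If each differentiation lowered the dimension of the zero set, then B\'ezout's theorem would give at most $d(d+e)\cdots(d+(n-1)e)$ solutions. But a multiple component can survive exponentially many differentiations. Hrushovski and Pillay \cite{HP} pass to the reduced variety after each step and obtain a bound which is doubly exponential in $n$. Freitag and Le\'on S\'anchez \cite{FLS} extend this to several derivations. Binyamini \cite{Binyamini} found a much better bound in terms of volumes of Newton polytopes. For the system \eqref{eq:system} his result gives the following.

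\begin{theorem}[Binyamini]\label{thm:Bin}If \eqref{eq:system} has finitely many solutions, then their number is at most $2^{O(n^2\log (2n))}\max\{d,e+1\}^{2n}$.\end{theorem}

On the other hand there are systems with $d=e=1$ and $n!$ solutions. This leaves open what the optimal bound is, and even whether its logarithm grows like $n\log n$ or like $n^2$. We show that the naive B\'ezout number is always an upper bound, however degenerate the successive intersections are.

\begin{theorem}\label{thm:simple}Let $Y\subseteq\mathbb A^n$ be the Zariski closure of the set of solutions of \eqref{eq:system} and let $1\le c\le n$. Then the sum of the degrees of the irreducible components of $Y$ of codimension $c$ is at most
$$d(d+e)\cdots(d+(c-1)e).$$
In particular, if there are finitely many solutions, then there are at most $d(d+e)\cdots(d+(n-1)e)$.\end{theorem}

In Lemma \ref{lem:sharp} we show that the last bound is attained for all $n$ and $d$ if $e=0$ or $e=d$, and that for all $n,d,e$ it is optimal up to a factor $6^{n-1}$. Theorem \ref{thm:simple} is a special case of Theorem \ref{thm:main}, which allows any ambient variety and any number of derivations. The results of \cite{HP, Binyamini, FLS} also cover systems which are not solved for the derivatives. We do not treat these, and they are not needed for the applications below.\\

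The first application concerns the Mordell--Lang Conjecture. By a coset we mean a translate of a connected algebraic subgroup. We call a complex abelian variety traceless if none of its nonzero abelian subvarieties is isogenous to an abelian variety defined over $\overline{\mathbb Q}$.

\begin{theorem}\label{thm:ML}Let $A\subseteq\mathbb P^N$ be a traceless complex abelian variety of dimension $g\ge1$ and let $V\subseteq A$ be cut out by hypersurfaces of degree at most $\delta$. Let $\Gamma\subseteq A(\mathbb C)$ be a subgroup of finite rank $r$ and put $n=2g+r$. Then $V\cap\Gamma$ is covered by finitely many cosets contained in $V$, such that for every $q$ the sum of the degrees of those of codimension $q$ in $A$ is at most
$$(3n)^n(\delta+n)^q\deg(A).$$\end{theorem}

Taking for $\Gamma$ the torsion subgroup, we see that $V$ has at most $(2g)^{O(g)}\delta^g\deg(A)$ maximal torsion cosets. Galateau and Mart\'inez \cite{GM} obtain the optimal power $\delta^g$ over number fields, with a constant which depends on the Galois action on the torsion of $A$. In the bound of R\'emond \cite{Remond} the constant depends on $A$ and the exponent of the degree grows with $r$. Gao, Ge and K\"uhne \cite{GGK} prove a bound $c(g,\deg V)^{r+1}$ for all abelian varieties. It is better than ours in terms of $r$, but the constant is not explicit. The first effective bound by differential methods is due to Buium \cite{Buium93}. For torsion points on curves in their Jacobians a much stronger bound is given in \cite{LSW}.

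For $\mathbf a\in\mathbb C^n$ let $\Iso(\mathbf a)$ be the set of $\mathbf b\in\mathbb C^n$ such that for each $i$ the elliptic curves with $j$-invariants $a_i$ and $b_i$ are isogenous. Following a question of Mazur, Freitag and Scanlon \cite{FS} bounded the intersection of this set with a subvariety, and Binyamini \cite{Binyamini} improved their bound. Our bound depends only on the codimension and not on $n$.

\begin{theorem}\label{thm:iso}Let $V\subseteq\mathbb C^n$ be defined by polynomials of degree at most $d$ and let $a_1,\dots,a_n\in\mathbb C$ be transcendental. For $q\ge1$, the sum of the degrees of the components of codimension $q$ of the Zariski closure of $V\cap\Iso(\mathbf a)$ is at most $\left(61q^2(d+3q)\right)^q$. For $q=2$ it is at most $d(274d+600)$.\end{theorem}

For the graph of a M\"obius transformation other than the identity we get at most $2296$ points. The bounds in \cite{FS} and \cite{Binyamini} are $2^{38}\cdot3^{14}$ and $2^{10}\cdot13^3$.

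Finally let $V\subseteq\mathbb G_m^n$ be defined by complex polynomials of degree at most $d$. The maximal cosets in $V$ are translates of finitely many subtori. The classical argument \cite{BZ, Schmidt} describes these by differences of exponent vectors, which leaves up to $(2d+1)^{n^2}$ candidates.

\begin{theorem}\label{thm:tori}There are irreducible subvarieties $W_1,\dots,W_l\subseteq V$ and subtori $T_1,\dots,T_l$ with $W_iT_i=W_i$ and $\sum_{i=1}^l\deg(W_i)\le 2(8nd)^n$, such that every maximal coset in $V$ is of the form $\mathbf xT_i$ with $\mathbf x\in W_i$.\end{theorem}

A factor $n^{cn}$ with $c>0$ cannot be avoided. By the linear independence of characters, the hyperplane $x_1+\dots+x_k=x_{k+1}+\dots+x_{2k}$ contains exactly $k!$ maximal subtori.

\paragraph{Overview of the proofs} Let $I$ be the ideal generated by all the $\xi^kF_j$ and let $Z$ be a component of its zero set of codimension $c$. The derivatives of order less than $c$ need not cut out $Z$, and we do not ask them to. We only show that $c$ of them are analytically independent at $Z$ in the sense of Northcott and Rees \cite{NR}. The point is that $\xi$ acts on the fibre ring of $I$ at $Z$, which has dimension $c$. After dividing by a minimal prime we are in a field. There multiplicities have disappeared, and each differentiation raises the transcendence degree until it reaches $c$.

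Analytic independence of $G_0,\dots,G_{c-1}$ means that $Z$ is a distinguished variety of the intersection of the hypersurfaces $G_k=0$, possibly an embedded one. The principle that such varieties still contribute to the B\'ezout number is due to Fulton and MacPherson \cite{Fulton}, and it also underlies the effective Nullstellensatz of Ein and Lazarsfeld \cite{EL}. We derive the form that we need from the fundamental inequality of valuation theory.

In the applications we write down a derivation for which the points under consideration are horizontal, and we control how it increases degrees. For Theorems \ref{thm:ML} and \ref{thm:iso} this strategy, and the description of the invariant subvarieties, come from \cite{Buium92} and \cite{FS}.

\paragraph{Organisation of the article} Section \ref{sec:notation} fixes the notation. The analytic independence is proved in Section \ref{sec:local}. Section \ref{sec:global} contains the counting argument, the main theorem and the examples. Theorems \ref{thm:ML}, \ref{thm:iso} and \ref{thm:tori} are proved in Section \ref{sec:appl}.

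\section{Notation}\label{sec:notation}
In Sections \ref{sec:local} and \ref{sec:global} the field $K$ is algebraically closed of characteristic zero, and $X$ is an irreducible affine variety over $K$ of dimension $n$ with coordinate ring $R$. We fix derivations $\xi_1,\dots,\xi_m$ of the ring $R$ with $\xi_j(K)\subseteq K$. They need not vanish on $K$ and they need not commute. We write $\partial_j$ for the restriction of $\xi_j$ to $K$. An ideal is called stable if every $\xi_j$ maps it into itself, and a closed subset of $X$ is called invariant if its ideal is stable. A point $P\in X(K)$ is horizontal if $\partial_j(f(P))=(\xi_jf)(P)$ for all $f\in R$ and all $j$. It suffices to check this for generators of the $K$-algebra $R$.

We also fix $F_1,\dots,F_s\in R$ and denote their zero set by $V$. For $k\ge0$ let $U_k$ be the $K$-vector space spanned by the elements $\xi_{j_1}\cdots\xi_{j_l}F_i$ with $0\le l\le k$. It has finite dimension, and $\xi_jU_k\subseteq U_{k+1}$ by the Leibniz rule. The ideal $I$ generated by all the $U_k$ is stable. We denote its zero set by $V^{\inv}$.

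The degree of an affine variety is the degree of its projective closure. Let $Z\subseteq X$ be irreducible of dimension $a$ and let $\mathbf H=(H_1,\dots,H_a)\in R^a$. If the restrictions of the $H_i$ to $Z$ are algebraically independent over $K$ we put $\deg(\mathbf H|Z)=[K(Z):K(\mathbf H|_Z)]$. Otherwise we put $\deg(\mathbf H|Z)=0$. For an effective Cartier divisor $D$ on a projective variety we regard $H^0(D)$ as the space of rational functions with poles bounded by $D$.

\section{Local case}\label{sec:local}
In this section we study the ideal $I$ at the generic point of a component of $V^{\inv}$. The first two lemmas are well known.

\begin{lemma}\label{lem:minimal}Let $\xi$ be a derivation of a commutative $\mathbb Q$-algebra and $J$ an ideal with $\xi J\subseteq J$. Then every prime $\mathfrak p$ which is minimal over $J$ satisfies $\xi\mathfrak p\subseteq\mathfrak p$.\end{lemma}
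\begin{proof}Let $a\in\mathfrak p$. By minimality of $\mathfrak p$ there are $b\notin\mathfrak p$ and $k\ge0$ with $ba^k\in J$. We choose them with $k$ minimal. Then $k\ge1$ since $J\subseteq\mathfrak p$. We have
$$kb^2\xi(a)a^{k-1}=b\,\xi(ba^k)-\xi(b)\,ba^k\in J.$$
The choice of $k$ forces $b^2\xi(a)\in\mathfrak p$ and hence $\xi(a)\in\mathfrak p$.\end{proof}

\begin{lemma}\label{lem:horizontal}The set $V^{\inv}$ is the largest invariant closed subset of $V$. Its irreducible components are invariant, and it contains every horizontal point of $V$. If $m=1$ and $K$ is differentially closed, then the horizontal points are dense in every irreducible invariant subvariety $Z$ of $X$.\end{lemma}
\begin{proof}By Lemma \ref{lem:minimal} the minimal primes over $I$ are stable, and so is their intersection. The ideal of any invariant subset of $V$ is stable and contains the $F_i$, so it contains $I$. A horizontal point is an invariant subset. For the last claim let $f\in R$ be nonzero on $Z$. The derivation $\xi_1$ makes $K(Z)$ a differential extension field of $K$, and the generic point of $Z$ is a horizontal $K(Z)$-point of $Z$ at which $f\ne0$. These are finitely many differential equations and one inequation over $K$. Since $K$ is differentially closed, they have a solution in $K$.\end{proof}

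\begin{definition}Let $(\mathcal O,\mathfrak m)$ be a local ring. We call $G_0,\dots,G_{c-1}\in\mathfrak m$ analytically independent if every homogeneous $Q\in\mathcal O[T_0,\dots,T_{c-1}]$ with $Q(G_0,\dots,G_{c-1})=0$ has all its coefficients in $\mathfrak m$.\end{definition}

Let $Z$ be an irreducible component of $V^{\inv}$ of codimension $c\ge1$ in $X$. Let $(\mathcal O_Z,\mathfrak m)$ be the local ring of $X$ at the generic point of $Z$, let $\kappa=K(Z)$ be its residue field and put $J=I\mathcal O_Z$. The fibre ring
$$\Phi=\bigoplus_{k\ge0}J^k/\mathfrak mJ^k$$
is a finitely generated $\kappa$-algebra. As $J$ is $\mathfrak m$-primary, $\Phi$ is the quotient of $\bigoplus_k J^k/J^{k+1}$ by a nilpotent ideal. So $\dim\Phi=\dim\mathcal O_Z=c$ by Theorem 15.7 in \cite{Matsumura}. We choose a minimal prime $\mathfrak q$ of $\Phi$ with $\dim\Phi/\mathfrak q=c$ and denote by $L_Z$ the fraction field of $\Phi/\mathfrak q$. It is an extension of $\kappa$ of transcendence degree $c$. For $G\in J$ we write $\overline G\in L_Z$ for the image of the class of $G$ in $J/\mathfrak mJ\subseteq\Phi$.

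\begin{lemma}\label{lem:growth}For $0\le k\le c-1$ the field $L_k=\kappa(\overline G:G\in U_k)$ has transcendence degree at least $k+1$ over $\kappa$.\end{lemma}
\begin{proof}Each $\xi_j$ extends to $\mathcal O_Z$. It preserves $J$, and it preserves $\mathfrak m$ by Lemma \ref{lem:minimal}. Hence it preserves $J^k$ and $\mathfrak mJ^k$ for all $k$ and induces a derivation of $\Phi$. By Lemma \ref{lem:minimal}, applied to the zero ideal of $\Phi$, this derivation preserves $\mathfrak q$. So we obtain a derivation $\xi_j$ of $L_Z$ which maps $\kappa$ to itself and satisfies $\xi_j\overline G=\overline{\xi_jG}$ for $G\in J$. If we put $L_{-1}=\kappa$, then $\xi_jL_{k-1}\subseteq L_k$ for all $k\ge0$. Moreover $L_Z$ is the union of the $L_k$, because $\Phi$ is generated in degree one and the $U_k$ generate $J$.

Suppose that $L_k$ is algebraic over $L_{k-1}$ for some $k\ge0$. Let $M$ be the algebraic closure of $L_{k-1}$ in $L_Z$, so $L_k\subseteq M$. Let $\alpha\in M$ have minimal polynomial $p=\sum_ip_iT^i$ over $L_{k-1}$. Then
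$$p'(\alpha)\xi_j(\alpha)=-\sum_i\xi_j(p_i)\alpha^i\in M,$$
and $p'(\alpha)\ne0$ in characteristic zero. Hence $M$ is mapped to itself by all $\xi_j$. It contains $\kappa$ and $\overline{F_1},\dots,\overline{F_s}$, so it contains every $L_l$ and equals $L_Z$. Thus $L_{k-1}$ already has transcendence degree $c$. This shows that the transcendence degrees of $L_{-1},L_0,L_1,\dots$ increase strictly until they reach $c$.\end{proof}

\begin{lemma}\label{lem:independent}Let $1\le c\le n$. There are $G_0\in U_0,\dots,G_{c-1}\in U_{c-1}$ which are analytically independent in $\mathcal O_Z$ for every component $Z$ of $V^{\inv}$ of codimension $c$.\end{lemma}
\begin{proof}Fix such a $Z$. The space of differentials $\Omega=\Omega_{L_Z/\kappa}$ has dimension $c$ over $L_Z$. In characteristic zero, elements of $L_Z$ are algebraically independent over $\kappa$ if and only if their differentials are linearly independent. By Lemma \ref{lem:growth} the $\mathrm d\overline G$ with $G\in U_k$ span a subspace of dimension at least $k+1$ for each $k<c$. Choosing one element after the other, we see that the $K$-multilinear map
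$$U_0\times\dots\times U_{c-1}\to\textstyle\bigwedge^c\Omega,\qquad(G_0,\dots,G_{c-1})\mapsto \mathrm d\overline{G_0}\wedge\dots\wedge \mathrm d\overline{G_{c-1}}$$
is nonzero. So its zeros lie in a proper Zariski closed subset of $U_0\times\dots\times U_{c-1}$. There are finitely many $Z$ and $K$ is infinite. Hence there is one tuple for which $\overline{G_0},\dots,\overline{G_{c-1}}\in L_Z$ are algebraically independent over $K(Z)$ for every $Z$.

Let $Q\in\mathcal O_Z[T_0,\dots,T_{c-1}]$ be homogeneous of degree $k$ with $Q(G_0,\dots,G_{c-1})=0$ and let $\tilde Q$ be its reduction modulo $\mathfrak m$. Reading the equation in $J^k/\mathfrak mJ^k$ and then in $L_Z$ gives $\tilde Q(\overline{G_0},\dots,\overline{G_{c-1}})=0$. Therefore $\tilde Q=0$.\end{proof}

\section{Global case}\label{sec:global}
We now add up the contributions of the components and prove Theorem \ref{thm:main}, from which Theorem \ref{thm:simple} follows.

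\subsection{Counting with valuations}
Each component gives an extension to $K(X)$ of one fixed valuation on a rational subfield.

\begin{lemma}\label{lem:count}Let $Z_1,\dots,Z_l\subseteq X$ be distinct irreducible subvarieties of codimension $c\ge1$, where $l\ge1$. Suppose that $\mathbf G=(G_0,\dots,G_{c-1})\in R^c$ is analytically independent in each $\mathcal O_{Z_i}$. Let $\mathbf H\in R^{n-c}$ satisfy $\deg(\mathbf H|Z_i)>0$ for all $i$. Then the $n$ entries of $(\mathbf G,\mathbf H)$ are algebraically independent over $K$ and
$$\sum_{i=1}^l\deg(\mathbf H|Z_i)\le[K(X):K(\mathbf G,\mathbf H)].$$\end{lemma}
\begin{proof}Let $Z$ be one of the $Z_i$ and $\mathfrak m$ the maximal ideal of $\mathcal O_Z$. Analytic independence implies $G_0\ne0$. Consider the surjection
$$\mathcal O_Z[T_1,\dots,T_{c-1}]\to\mathcal O'=\mathcal O_Z[G_1/G_0,\dots,G_{c-1}/G_0]\subseteq K(X),\qquad T_k\mapsto G_k/G_0.$$
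By homogenising we see that every element of the kernel has coefficients in $\mathfrak m$. Hence $\mathcal O'/\mathfrak m\mathcal O'$ is the polynomial ring $K(Z)[\mathbf T]$ in $\mathbf T=(T_1,\dots,T_{c-1})$, and $\mathfrak m\mathcal O'$ is prime. By Theorem 10.2 in \cite{Matsumura} there is a valuation $v_Z$ of $K(X)$ whose ring dominates the localisation of $\mathcal O'$ at $\mathfrak m\mathcal O'$. Its centre on $X$ is $Z$, its residue field contains $K(Z)(\mathbf T)$, and $v_Z(G_0)>0$.

Let $Q$ be a nonzero polynomial over $K$ in $n$ variables. Let $Q_k$ be its nonzero homogeneous part of lowest degree $k$ with respect to the first $c$ variables. Then $Q(\mathbf G,\mathbf H)/G_0^k$ lies in $\mathcal O'$ and has residue $Q_k(1,\mathbf T,\mathbf H|_Z)$. This residue is nonzero, since $\mathbf T$ and $\mathbf H|_Z$ are algebraically independent over $K$. So $Q(\mathbf G,\mathbf H)\ne0$ and $v_Z(Q(\mathbf G,\mathbf H))=k\,v_Z(G_0)$. This proves the algebraic independence, so $K(X)/K(\mathbf G,\mathbf H)$ is finite. It also shows that the restriction of $v_Z$ to $K(\mathbf G,\mathbf H)$ is equivalent to the order of vanishing $v_0$ along $\mathbf G=0$, which does not depend on $Z$. The residue field of $v_0$ is identified with $K(\mathbf H|_Z)(\mathbf T)$. Hence the residue degree of $v_Z$ over $v_0$ is at least
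$$[K(Z)(\mathbf T):K(\mathbf H|_Z)(\mathbf T)]=\deg(\mathbf H|Z).$$
The valuations $v_{Z_1},\dots,v_{Z_l}$ have distinct centres, so they are inequivalent extensions of $v_0$. By the fundamental inequality, Theorem 3.3.4 in \cite{EP}, the sum of their residue degrees is at most $[K(X):K(\mathbf G,\mathbf H)]$.\end{proof}

\subsection{Preparatory results on degrees}
The next two lemmas are standard. They estimate the two sides of the inequality in Lemma \ref{lem:count}.

\begin{lemma}\label{lem:bezout}Let $\overline X$ be an irreducible projective variety of dimension $n$ and let $D_1,\dots,D_n$ be nef effective Cartier divisors on it. If $f_i\in H^0(D_i)$ and $f_1,\dots,f_n$ are algebraically independent over $K$, then $[K(\overline X):K(f_1,\dots,f_n)]\le D_1\cdots D_n$.\end{lemma}
\begin{proof}We may replace $\overline X$ by the normalisation of the closure of the graph of $(f_1,\dots,f_n)$ and the $D_i$ by their pullbacks. Then each $f_i$ is a morphism to $\mathbb P^1$. Its polar divisor $M_i$ is nef, $D_i-M_i$ is effective, and the degree of the field extension equals $M_1\cdots M_n$. The product of an effective divisor with $n-1$ nef divisors is nonnegative. So replacing the $M_i$ by the $D_i$ one at a time does not decrease the intersection number.\end{proof}

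\begin{lemma}\label{lem:general}Let $Z\to W$ be a dominant morphism of irreducible affine varieties, where $W\subseteq\mathbb A^N$ has dimension $a$. Let $U$ be a finite dimensional space of regular functions on $Z$ which generates $K(Z)$ over $K(W)$. Let $\mathbf H$ consist of $a$ general linear forms on $\mathbb A^N$ and $\dim Z-a$ general elements of $U$. Then $\deg(\mathbf H|Z)\ge\deg(W)$.\end{lemma}
\begin{proof}Write $\mathbf H=(\mathbf H',\mathbf H'')$ accordingly. We have $[K(W):K(\mathbf H')]=\deg(W)$. The differentials of the elements of $U$ span $\Omega_{K(Z)/K(W)}$, so $\mathbf H''$ is a transcendence basis of $K(Z)$ over $K(W)$. Hence the subfield $K(W)(\mathbf H'')$ of $K(Z)$ has degree $\deg(W)$ over $K(\mathbf H)$.\end{proof}

We will apply Lemma \ref{lem:general} to finitely many $Z$ at a time, with the same $\mathbf H$ for all of them.

\subsection{Main theorem}
\begin{theorem}\label{thm:main}Suppose that $X$ is open in an irreducible projective variety $\overline X$ and let $1\le c\le n$. Let $D_0,\dots,D_{c-1}$ and $B_1,\dots,B_{n-c}$ be nef effective Cartier divisors on $\overline X$ with $U_k\subseteq H^0(D_k)$ for $k<c$. Let $\mathbf H\in R^{n-c}$ with $H_i\in H^0(B_i)$ for all $i$. Then
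$$\sum_Z\deg(\mathbf H|Z)\le D_0\cdots D_{c-1}\cdot B_1\cdots B_{n-c},$$
where $Z$ runs over the irreducible components of $V^{\inv}$ of codimension $c$.\end{theorem}
\begin{proof}The right hand side is nonnegative, so we may assume that some $Z$ has $\deg(\mathbf H|Z)>0$. We take $\mathbf G$ from Lemma \ref{lem:independent} and apply Lemma \ref{lem:count} to all such $Z$. Then we bound $[K(X):K(\mathbf G,\mathbf H)]$ by Lemma \ref{lem:bezout}.\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]Let $X=\mathbb A^n\subseteq\mathbb P^n$ and let $\xi$ be the derivation from the introduction. The solutions of \eqref{eq:system} are the horizontal points of $V$, so $Y=V^{\inv}$ by Lemma \ref{lem:horizontal}. The elements of $U_k$ have degree at most $d+ke$. Let $B$ be the hyperplane at infinity. We apply Theorem \ref{thm:main} with $D_k=(d+ke)B$, with $B_i=B$ and with $n-c$ general linear forms $\mathbf H$. For these we have $\deg(\mathbf H|Z)=\deg(Z)$.\end{proof}

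\begin{remark}The number of derivations does not enter the bound. If $\xi_1,\dots,\xi_m$ act on $K[X_1,\dots,X_n]$ with $\deg\xi_j(X_i)\le e+1$ and $\deg F_i\le d$, then the components of $V^{\inv}$ of codimension $c$ have total degree at most $d(d+e)\cdots(d+(c-1)e)$, by the same proof.\end{remark}

\subsection{Sharpness}
Let $N(n,d,e)$ be the largest finite number of solutions of a system \eqref{eq:system}.

\begin{lemma}\label{lem:sharp}Let $b=d(d+e)\cdots(d+(n-1)e)$. Then $N(n,d,e)=b$ if $e=0$ or $e=d$. In all cases we have $6^{1-n}b\le N(n,d,e)\le b$.\end{lemma}
\begin{proof}The upper bound is Theorem \ref{thm:simple}. The system with $P_i=0$ and $F_i=\prod_{j=1}^d(X_i-j)$ for $i=1,\dots,n$ has $d^n$ solutions. This settles the cases $e=0$ and $n=1$.

Let $e\ge1$. Choose $t\in K$ with $\partial t=1$ and $y_1,\dots,y_n\in K$ with $y_i^e=(i-et)^{-1}$. Then $\partial y_i=y_i^{e+1}$. We take $P_i=X_i^{e+1}$ and the single constraint $F=\sum_{i=1}^n(X_i^e-y_i^e)$. By induction
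$$\xi^kF=k!\,e^k\sum_{i=1}^n\left(X_i^{(k+1)e}-y_i^{(k+1)e}\right).$$
By Newton's identities, for every solution $(x_1^e,\dots,x_n^e)$ is a permutation of $(y_1^e,\dots,y_n^e)$. Conversely every such $\mathbf x$ is a solution. The $y_i^e$ are distinct and nonzero, so there are exactly $n!\,e^n$ solutions. For $d=e$ this number is $b$.

For arbitrary $d$ and $n\ge2$ we use this example in the variables $X_1,\dots,X_{n-1}$. We put $P_n=F$ and impose only the constraint $\prod_{j=1}^d(X_n-j)=0$. It forces $\partial x_n=0$ and hence $F=0$. So there are exactly $d\,(n-1)!\,e^{n-1}$ solutions. Using $k^k\le3^kk!$ we find
$$b\le2^{n-1}d\max\{d,(n-1)e\}^{n-1}\le6^{n-1}\max\{d^n,d\,(n-1)!\,e^{n-1}\}\le6^{n-1}N(n,d,e).\qedhere$$\end{proof}

\section{Applications}\label{sec:appl}
From now on $K=\mathbb C$. We fix a derivation $\partial$ of $\mathbb C$ whose field of constants is $\overline{\mathbb Q}$. To obtain one, split a transcendence basis of $\mathbb C/\mathbb Q$ into sequences $t_0,t_1,\dots$ and put $\partial t_i=t_{i+1}$ in each of them. A differential closure $\hat K$ of $(\mathbb C,\partial)$ also has the field of constants $\overline{\mathbb Q}$.

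\subsection{The universal vector extension}
Let $A$ be a complex abelian variety of dimension $g$ and $\pi:E\to A$ its universal vector extension. It is a commutative algebraic group with $\ker\pi\cong\mathbb G_a^g$. The sheaf $\mathcal O_E$ carries a derivation $\xi$ which extends $\partial$ and is compatible with the addition $\alpha:E\times E\to E$, see Section 3 in \cite{BP}. This means that $\alpha^*\circ\xi=\xi^{(2)}\circ\alpha^*$, where $\xi^{(2)}$ is the derivation on $E\times E$ which acts as $\xi$ on the functions of either factor. We identify $\Lie(E)$ with the space of invariant vector fields. These commute with each other.

For $P\in E(\mathbb C)$ the map $f\mapsto\partial(f(P))-(\xi f)(P)$ is a $\mathbb C$-linear tangent vector at $P$. Let $\ell(P)\in\Lie(E)$ be the invariant vector field with this value at $P$. The corresponding tangent vector for $\xi^{(2)}$ at $(P,Q)$ is $(\ell(P),\ell(Q))$. Applying it to $\alpha^*f$ shows that $\ell:E(\mathbb C)\to\Lie(E)$ is a homomorphism. The same holds over $\hat K$.

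Let $\mathcal E_k\subseteq\pi_*\mathcal O_E$ be the sheaf of functions which are polynomials of degree at most $k$ on the fibres of $\pi$. So $f$ lies in $\mathcal E_k$ if and only if $w_0\cdots w_kf=0$ for all $w_0,\dots,w_k\in\Lie(\ker\pi)$.

\begin{lemma}\label{lem:raise}Let $H$ be an effective divisor on $A$ and $v\in\Lie(E)$. For all $k,a\ge0$, both $\xi$ and $v$ map $\mathcal E_k(aH)$ into $\mathcal E_{k+1}((a+1)H)$.\end{lemma}
\begin{proof}A vector field $w$ on $E$ is invariant if and only if $\alpha^*\circ w=w^{(1)}\circ\alpha^*$, where $w^{(1)}$ acts on the first factor. In this case $[w,\xi]$ is $\mathbb C$-linear and satisfies the same identity, so it lies in $\Lie(E)$. For a local section $f$ of $\mathcal E_k$ and $w_0,\dots,w_{k+1}\in\Lie(\ker\pi)$ we get
$$w_0\cdots w_{k+1}\xi f=\xi w_0\cdots w_{k+1}f+\sum_{i=0}^{k+1}[w_i,\xi]\prod_{j\ne i}w_j\,f=0.$$
Hence $\xi\mathcal E_k\subseteq\mathcal E_{k+1}$. As $v$ commutes with the $w_i$ we also have $v\mathcal E_k\subseteq\mathcal E_k$. Let $t$ be a local equation of $H$. Then $\xi t$ is a section of $\mathcal E_1$, and $\xi(f/t^a)=(t\xi f-af\xi t)/t^{a+1}$ is a section of $\mathcal E_{k+1}((a+1)H)$. The same computation applies to $v$.\end{proof}

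Differentiation along $\ker\pi$ gives an exact sequence
\begin{equation}\label{eq:ext}0\to\mathcal O_A\to\mathcal E_1\to\mathcal O_A^{\,g}\to0.\end{equation}
The projective bundle $\overline E=\mathrm{Proj}(\mathrm{Sym}\,\mathcal E_1)$ contains $E$ as the complement of the divisor $D$ of the section $1$ of $\mathcal O_{\overline E}(1)$. Global sections of $\mathcal E_k(aH)$ lie in $H^0(aH+kD)$, where we denote the pullback of $H$ by $H$ again.

\begin{lemma}\label{lem:chow}Let $H$ be a hyperplane section of $A\subseteq\mathbb P^N$. Then $\mathcal E_1(H)$ is generated by its global sections. On $\overline E$ the divisors $H$ and $D$ are nef, and we have $H^{g+1}=D^{g+1}=0$ and $H^gD^g=\deg(A)$.\end{lemma}
\begin{proof}The first claim follows from \eqref{eq:ext}, since $\mathcal O_A(H)$ is globally generated and $H^1(A,\mathcal O_A(H))=0$. An extension of trivial bundles is nef by Theorem 6.2.12 in \cite{Lazarsfeld}, so $D$ is nef. By \eqref{eq:ext} the Chern classes of $\mathcal E_1$ vanish, which gives $D^{g+1}=0$. Finally $H$ comes from $A$, and $D$ is a hyperplane in each fibre.\end{proof}

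\subsection{Proof of Theorem \ref{thm:ML}}
A differential algebraic group has finite dimension if its points generate differential fields of bounded transcendence degree over a field of definition. We need the following theorem of Buium \cite{Buium92}, see also \cite{Pillay}.

\begin{theorem}[Buium]\label{thm:Buium}Let $A$ be a traceless complex abelian variety and $\Sigma\subseteq A(\hat K)$ a differential algebraic subgroup of finite dimension. If $S\subseteq A$ is an irreducible subvariety in which $S(\hat K)\cap\Sigma$ is Zariski dense, then $S$ is a coset.\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:ML}]We may assume that $V\ne A$. As $\Gamma$ is countable, there is a hyperplane section $H$ which does not meet $\Gamma$. Let $A_0=A\setminus H\subseteq\mathbb A^N$. Then $V\cap A_0$ is the zero set of finitely many $F_i\in H^0(\delta H)$.

We choose $Q_1,\dots,Q_r\in E(\mathbb C)$ whose images lie in $\Gamma$ and form a basis of $\Gamma\otimes\mathbb Q$, and put $v_i=\ell(Q_i)$. The variety $X=\pi^{-1}(A_0)\times\mathbb A^r$ is irreducible and affine of dimension $n$. Let $Y_1,\dots,Y_r$ be the coordinates of $\mathbb A^r$. We equip $X$ with the derivation
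$$\eta=\xi+Y_1v_1+\dots+Y_rv_r,\qquad\eta(Y_i)=0.$$
Let $\mathcal Z$ be the set of irreducible components of the largest $\eta$-invariant subset of the zero set of the $F_i$ in $X$. For $Z\in\mathcal Z$ let $S_Z\subseteq V$ be the closure of its image in $A$.

We claim that the $S_Z$ cover $V\cap\Gamma$. Let $P\in V\cap\Gamma$. There are integers $k\ge1$ and $k_i$ with $kP=\sum_ik_i\pi(Q_i)$. As $\ker\pi$ is divisible, $P$ has a lift $Q\in E(\mathbb C)$ with $kQ=\sum_ik_iQ_i$. Then $\ell(Q)=\sum_iy_iv_i$ with $y_i=k_i/k\in\mathbb Q$. By the definition of $\ell$ this says that $(Q,\mathbf y)\in X$ is horizontal for $\eta$. So it lies on some $Z\in\mathcal Z$ by Lemma \ref{lem:horizontal}.

Next we claim that each $S_Z$ is a coset. By Lemma \ref{lem:horizontal} the horizontal $\hat K$-points are dense in $Z$. Such a point $(Q,\mathbf y)$ satisfies $\mathbf y\in\overline{\mathbb Q}{}^r$ and $\ell(Q)=\sum_iy_iv_i$. Hence the differential algebraic group
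$$\Sigma=\pi\left(\{Q\in E(\hat K):\ell(Q)\in\overline{\mathbb Q}v_1+\dots+\overline{\mathbb Q}v_r\}\right)$$
meets $S_Z$ in a dense subset. For each $Q$ in this set the field $\mathbb C(Q)$ is closed under $\partial$ and has transcendence degree at most $2g$ over $\mathbb C$. So $\Sigma$ has finite dimension, and the claim follows from Theorem \ref{thm:Buium}.

It remains to bound the degrees. Let $\overline X=\overline E\times\mathbb P^r$ and let $B$ be the pullback of the hyperplane at infinity of $\mathbb P^r$, with $B=0$ if $r=0$. By Lemma \ref{lem:raise} and induction, $\eta^kF_i$ is a polynomial of degree at most $k$ in $Y_1,\dots,Y_r$ whose coefficients are global sections of $\mathcal E_k((\delta+k)H)$. So we can take $D_k=(\delta+k)H+kD+kB$ in Theorem \ref{thm:main}.

Fix $1\le q\le g$ and $0\le t\le g+r$. We consider those $Z\in\mathcal Z$ of codimension $c=q+t$ for which $S_Z$ has codimension $q$. Every $Z$ occurs for one such pair. Let $U$ be the span of $Y_1,\dots,Y_r$ and the global sections of $\mathcal E_1(H)$. By Lemma \ref{lem:chow} it generates $\mathbb C(Z)$ over $\mathbb C(S_Z)$. Let $\mathbf H$ consist of $g-q$ general linear forms on $\mathbb A^N$ and $g+r-t$ general elements of $U$. Lemma \ref{lem:general} and Theorem \ref{thm:main} give
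$$\sum_Z\deg(S_Z)\le H^{g-q}(H+D+B)^{g+r-t}\prod_{k=0}^{c-1}\left((\delta+k)H+kD+kB\right).$$
By Lemma \ref{lem:chow} the only nonzero monomial of degree $n$ in $H,D,B$ is $H^gD^gB^r=\deg(A)$. To obtain it, we must pick $H$ from exactly $q$ of the last $q+g+r\le n$ factors, and $D$ or $B$ from the others. So the right hand side is at most $3^n(\delta+n)^qn^{g+r}\deg(A)$. There are $g+r+1\le n$ values of $t$, and $3^nn^{g+r+1}\le(3n)^n$.\end{proof}

\subsection{Isogeny classes}
For a nonconstant element $x$ of a differential field we put
$$\chi(x)=\left(\frac{x''}{x'}\right)'-\frac12\left(\frac{x''}{x'}\right)^2+\frac{p(x)}{2x^2(x-1728)^2}(x')^2,\qquad p(x)=x^2-1968x+2654208.$$
The $j$-function satisfies $\chi(j)=0$. We call $x$ and $y$ related if $\Phi_N(x,y)=0$ for some modular polynomial $\Phi_N$ with $N\ge1$, that is, if they are the $j$-invariants of isogenous elliptic curves. The first part of the next theorem is classical. The second part combines the results of \cite{FS} on the strong minimality, the triviality and the orthogonality of the fibres of $\chi$.

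\begin{theorem}[Freitag--Scanlon]\label{thm:FS}Let $L$ be a differential extension field of $(\mathbb C,\partial)$.
\begin{enumerate}
\item If $x,y\in L$ are related and $x'\ne0$, then $y'\ne0$ and $\chi(y)=\chi(x)$.
\item Let $x_1,\dots,x_a\in L\setminus\mathbb C$ be pairwise unrelated, with $x_i'\ne0$ and $\chi(x_i)\in\mathbb C$ for all $i$. Then the $3a$ elements $x_i,x_i',x_i''$ are algebraically independent over $\mathbb C$.
\end{enumerate}\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:iso}]Since $a_i$ is transcendental we have $\partial a_i\ne0$. On $X=\mathbb A^{3n}$ with coordinates $x_i,u_i,w_i$ we extend $\partial$ to a derivation $\xi$ by
\begin{align*}\xi x_i&=u_ix_i(x_i-1728),\\ \xi u_i&=u_iw_i-u_i^2(2x_i-1728),\\ \xi w_i&=\tfrac12w_i^2-\tfrac12u_i^2p(x_i)+\chi(a_i).\end{align*}
Let $X_0$ be the open set where all $u_ix_i(x_i-1728)$ are nonzero. There these equations say that $u_i=x_i'/(x_i(x_i-1728))$, $w_i=x_i''/x_i'$ and $\chi(x_i)=\chi(a_i)$. By the first part of Theorem \ref{thm:FS}, every point of $V\cap\Iso(\mathbf a)$ is the projection of a horizontal point of $X_0$. This point lies on a component of $(V\times\mathbb A^{2n})^{\inv}$.

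Let $Z$ be a component whose projection to $\mathbb A^n$ contains a point $\mathbf b\in\Iso(\mathbf a)$ and which meets $X_0$. Let $W\subseteq V$ be the closure of this projection. In the differential field $\mathbb C(Z)$ we choose a maximal set of pairwise unrelated coordinates $x_i$ outside $\mathbb C$, say $x_1,\dots,x_{n-q}$. Each other $x_j$ lies in $\mathbb C$ or is related to one of these. Then $u_j$ and $w_j$ are algebraic over $\mathbb C(x_i,x_i',x_i'':i\le n-q)$. By the second part of Theorem \ref{thm:FS}, $W$ has codimension $q$ and $Z$ has codimension $3q$.

The modular polynomials are monic up to sign, so the projection of $W$ to the first $n-q$ coordinates is finite and surjective. Let $\mathbf y\in W$ be a point such that $y_i$ is related to $a_i$ for $i\le n-q$. These points are dense in $W$, because isogeny classes are infinite. For $j>n-q$ either $y_j=b_j$, or there is $i\le n-q$ such that $y_j$ is related to $y_i$ and $b_j$ to $b_i$. In both cases $y_j$ is related to $a_j$. So $\Iso(\mathbf a)$ is dense in $W$. We conclude that the Zariski closure of $V\cap\Iso(\mathbf a)$ is the union of these finitely many $W$.

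Now consider a monomial of degree $\alpha$ in $\mathbf x$, $\beta$ in $\mathbf u$ and $\gamma$ in $\mathbf w$. Applying $\xi$ does not increase $\alpha-\beta$ and increases $\beta+\gamma$ by at most one. So the elements of $U_k$ have degree at most $k$ in $(\mathbf u,\mathbf w)$ and at most $d+k$ in $\mathbf x$. Let $H$ and $B$ be the two divisors at infinity on $\overline X=\mathbb P^n\times\mathbb P^{2n}$. We apply Theorem \ref{thm:main} with $c=3q$, with $n-q$ general linear forms in $\mathbf x$ and with $2(n-q)$ general linear forms in $(\mathbf u,\mathbf w)$. By Lemma \ref{lem:general}, the sum of the degrees of the $W$ of codimension $q$ is at most the coefficient of $H^qB^{2q}$ in
$$\prod_{k=0}^{3q-1}\left((d+k)H+kB\right).$$
This is at most $\binom{3q}{q}(d+3q)^q(3q)^{2q}\le(61q^2(d+3q))^q$, as $\binom{3q}q\le(27/4)^q$. For $q=2$ the coefficient equals $120\,d\sum_{k=1}^5(d+k)/k=d(274d+600)$.\end{proof}

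\begin{remark}If $n=2$, then the curves $W$ in this proof are horizontal lines, vertical lines or modular curves $\Phi_N=0$. The graph of a M\"obius transformation other than the identity is none of these, and it has degree at most $2$. So it contains at most $2\,(274\cdot2+600)=2296$ points of $\Iso(\mathbf a)$.\end{remark}

\subsection{Cosets in tori}
In this subsection the derivation is $\mathbb C$-linear.

\begin{proof}[Proof of Theorem \ref{thm:tori}]We may assume that $V\ne\mathbb G_m^n$. On $X=\mathbb G_m^n\times\mathbb A^n$ with coordinates $(\mathbf x,\mathbf y)$ we consider $\xi=\sum_{i=1}^ny_ix_i\,\partial/\partial x_i$. If $F$ is one of the equations of $V$, then $(\xi^kF)(\mathbf x,\mathbf y)$ is the $k$-th derivative at $t=0$ of $F(\mathbf x\exp(t\mathbf y))$. The Zariski closure of $\exp(\mathbb C\mathbf y)$ is a subtorus whose Lie algebra contains $\mathbf y$. Therefore
$$(V\times\mathbb A^n)^{\inv}=\bigcup_TV_T\times\Lie(T),\qquad V_T=\{\mathbf x\in\mathbb G_m^n:\mathbf xT\subseteq V\},$$
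where $T$ runs over all subtori. This is a countable union of closed sets and $\mathbb C$ is uncountable. So the irreducible components of the left hand side have the form $W_i\times\Lie(T_i)$, where $W_i$ is a component of $V_{T_i}$. Since $T_i$ is connected we have $W_iT_i=W_i$. If $\mathbf xT$ is a maximal coset in $V$, then $\{\mathbf x\}\times\Lie(T)$ lies in some $W_i\times\Lie(T_i)$. Hence $\mathbf x\in W_i$ and $\mathbf xT\subseteq\mathbf xT_i\subseteq V$, which gives $T=T_i$.

The elements of $U_k$ have degree at most $d$ in $\mathbf x$ and at most $k$ in $\mathbf y$. Fix $0\le q,t\le n$ and consider those $i$ for which $W_i$ has codimension $q$ and $T_i$ has codimension $t$. We apply Theorem \ref{thm:main} on $\mathbb P^n\times\mathbb P^n$ with $c=q+t$, with $n-q$ general linear forms in $\mathbf x$ and with $n-t$ general linear forms in $\mathbf y$. By Lemma \ref{lem:general} the sum of these $\deg(W_i)$ is at most the coefficient of $H^qB^t$ in $\prod_{k<c}(dH+kB)$, and hence at most $\binom{q+t}{q}d^q(2n)^t$. Summing over $q$ and $t$ we find
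$$\sum_{i=1}^l\deg(W_i)\le(2nd)^n\sum_{q,t=0}^n\binom{q+t}q\le(2nd)^n\binom{2n+2}{n+1}\le2(8nd)^n.\qedhere$$\end{proof}

\end{document}
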